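\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp regularity in the Fatou theorem for pseudoholomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lipschitz continuity of the almost complex structure is the exact threshold for the local Fatou theorem. For every $n \ge 2$ and every modulus of continuity weaker than the Lipschitz one, we construct a structure on $\C^n$ with this modulus such that every open set contains a bounded pseudoholomorphic disc having radial limits almost nowhere. In particular, no open set carries a strictly plurisubharmonic function. For $n \ge 3$ we also construct arbitrarily small discs having no limit along any path tending to the unit circle.
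\end{abstract}

\maketitle

\section{Introduction}

Pseudoholomorphic discs are defined for every continuous almost complex structure $J$, and a large part of their theory requires little regularity. A. Nijenhuis and W. Woolf \cite{Ni-Wo} proved their local existence for H\"older continuous structures, and S. Ivashkovich and V. Shevchishin \cite{Iv-Sh} extended the Gromov compactness theorem to continuous ones. Boundary values were studied by S. Ivashkovich and J.-P. Rosay \cite{Iv-Ro}. They proved, for continuous $J$, that a $J$-holomorphic disc has non-tangential limits almost everywhere if its image is relatively compact in a domain carrying a strictly plurisubharmonic function. When $J$ is Lipschitz, such a function exists near every point, so the Fatou theorem holds for all discs with values in a small ball. Below the Lipschitz class their theorem leaves two questions open. Do strictly plurisubharmonic functions exist locally? If not, do small discs still have boundary values? To our knowledge neither answer was known, even for H\"older continuous structures. The examples of S. Ivashkovich, S. Pinchuk and J.-P. Rosay \cite{Iv-Pi-Ro} and of J.-P. Rosay \cite{Ro} concern other properties of these structures, namely the semicontinuity of the Kobayashi-Royden metric and unique continuation.

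In the present paper we answer both questions in the negative, in every complex dimension $n \ge 2$ and for every modulus of continuity $\omega$ such that $\omega(t)/t$ is unbounded (Theorem~\ref{Thm1}). Thus the local Fatou theorem holds for all structures with a given modulus if and only if this modulus is Lipschitz. In dimension $n \ge 3$ we obtain a stronger failure: there are arbitrarily small discs with no asymptotic value, and hence with no radial limit at any point (Theorem~\ref{Thm2}). We do not know whether this second phenomenon occurs for $n = 2$. As an application we obtain, for every $K > 1$, a bounded $K$-quasiregular curve with no asymptotic value.

Both constructions use perturbations of the structure which tend to zero uniformly while their Lipschitz constants stay bounded. Such perturbations are negligible for every modulus weaker than the Lipschitz one, but their effect on the Levi form is not. In the first construction we use them to move most of the boundary of a disc in a prescribed direction. In the second one we use them to cancel the curvature of the Hopf bundle along a holomorphic disc in the projective plane.

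\section{Preliminaries}

Throughout the paper $\D$ is the unit disc in $\C$, with coordinate $\zeta$, and $m$ is the normalized arc length on $b\D$. The partial derivatives with respect to $\re \zeta$ and $\im \zeta$ are denoted by $\partial_1$ and $\partial_2$, and $J_{st}$ is the standard structure of $\C^n$.

\subsection{Continuous almost complex structures}

Let $J$ be a continuous almost complex structure on an open subset of $\C^n$. A $J$-holomorphic disc is a continuous map $u$ from $\D$ to this set, of class $W^{1,2}_{loc}$, such that $\partial_2 u = J(u)\partial_1 u$ almost everywhere. It belongs to $W^{1,p}_{loc}$ for every $p < \infty$, see \cite[Section 5.1]{Iv-Ro}.

Let $A$ be a continuous function on $\C^n$ whose values are complex $n \times n$ matrices of norm at most $1/2$. Put $Qv = A\overline v$ and $J_A = (I+Q)J_{st}(I+Q)^{-1}$. Then $J_A$ is an almost complex structure, and its discs are the solutions of
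\begin{equation}\label{CR}
u_{\overline\zeta} = A(u)\, \overline{u_\zeta}.
\end{equation}

By a modulus of continuity we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ vanishing exactly at $0$. The ratio $\omega(t)/t$ is nonincreasing. We say that $\omega$ is Lipschitz if this ratio is bounded. For a function $F$ on $\C^n$ we set
$$
\Vert F \Vert_\omega = \sup \vert F \vert + \sup_{p \neq q} \frac{\vert F(p) - F(q) \vert}{\omega(\vert p - q \vert)}.
$$
Since $J_A$ is a smooth function of the matrix $A$, we have $\Vert J_A - J_{st} \Vert_\omega \le C \Vert A \Vert_\omega$ with $C$ depending only on $n$. The hypothesis on $\omega$ will be used only through the following

\begin{lemma}\label{LemMod}
Assume that $\omega$ is not Lipschitz. If the functions $F_k$ tend to $0$ uniformly and have uniformly bounded Lipschitz constants, then $\Vert F_k \Vert_\omega \to 0$.
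\end{lemma}

\begin{proof}
Let $\Lambda$ bound the Lipschitz constants and let $t > 0$. The quotient in the definition of $\Vert F_k \Vert_\omega$ is at most $\Lambda t/\omega(t)$ if $\vert p - q \vert \le t$, and at most $2 \sup \vert F_k \vert/\omega(t)$ otherwise. Let $k \to \infty$ and then $t \to 0$.
\end{proof}

\subsection{Plurisubharmonic functions and the Lipschitz case}

We use the terminology of \cite{Iv-Ro}, restricted to real valued functions.

\begin{definition}
An upper semicontinuous real valued function $\rho$ is $J$-plurisubharmonic if its composition with every $J$-holomorphic disc is subharmonic. It is strictly $J$-plurisubharmonic if, locally, $\rho + \eta$ is $J$-plurisubharmonic for every function $\eta$ of sufficiently small $C^2$ norm.
\end{definition}

We need the following result, see \cite[Theorem 1.1]{Iv-Ro}.

\vspace{1mm}
\noindent{\bf Theorem (Ivashkovich-Rosay).} {\sl Let $J$ be continuous and let $u$ be a $J$-holomorphic disc. Assume that $\overline{u(\D)}$ is contained in a relatively compact domain admitting a strictly $J$-plurisubharmonic function. Then $u$ has a non-tangential limit at almost every point of $b\D$.}
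\vspace{1mm}

Its consequence for Lipschitz structures is essentially contained in \cite{Iv-Ro}. We include the short proof.

\begin{prop}\label{PropLip}
Let $J$ be Lipschitz near $p \in \C^n$. Then $p$ has a neighborhood $U$ such that every $J$-holomorphic disc with values in $U$ has non-tangential limits almost everywhere.
\end{prop}

\begin{proof}
Let $\Lambda > 0$ be a Lipschitz constant of $J$ near $p$. From $\partial_2 u = J(u)\partial_1 u$ and $\partial_1 u = -J(u)\partial_2 u$ we obtain, in the sense of distributions,
$$
\Delta u = \partial_2(J(u))\,\partial_1 u - \partial_1(J(u))\,\partial_2 u.
$$
Hence $\vert \Delta u \vert \le \Lambda \vert \nabla u \vert^2$ and $u \in W^{2,2}_{loc}$. For a $C^2$ function $\eta$ this gives
$$
\Delta\left(\vert u - p \vert^2 + \eta \circ u\right) \ge \left(2 - 2\Lambda \vert u - p \vert - C(1+\Lambda)\Vert \eta \Vert_{C^2}\right) \vert \nabla u \vert^2.
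$$
So $\vert \cdot - p \vert^2$ is strictly $J$-plurisubharmonic on a ball centered at $p$, and the above theorem applies to the discs contained in any smaller concentric ball.
\end{proof}

\section{Discs with radial limits almost nowhere}

Our first main result shows that no weaker modulus can be allowed in Proposition~\ref{PropLip}.

\begin{thm}\label{Thm1}
Let $n \ge 2$, let $\omega$ be a modulus of continuity which is not Lipschitz, and let $\varepsilon > 0$. There exists an almost complex structure $J$ on $\C^n$, with $\Vert J - J_{st} \Vert_\omega < \varepsilon$, having the following property. For every nonempty open set $U \subset \C^n$ there is a $J$-holomorphic disc $u$, with image relatively compact in $U$, such that for almost every $\zeta \in b\D$ the limit $\lim_{r \to 1} u(r\zeta)$ does not exist.
\end{thm}

Taking the product with $(\C^{n-2},J_{st})$, we may assume that $n = 2$. We denote the coordinates by $z = x+iy$ and $w = s+it$, and we use matrices $A$ whose only nonzero entry is $a = A_{21}$. For $u = (f,g)$, equation (\ref{CR}) becomes
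\begin{equation}\label{Tri}
f_{\overline\zeta} = 0, \qquad g_{\overline\zeta} = a(f,g)\,\overline{f'}.
\end{equation}
We call a solution of (\ref{Tri}) an $a$-disc if $f \in C^\infty(\overline\D)$ and $g \in W^{1,4}(\D)$. An $a$-disc is continuous on $\overline\D$. We say that it lies in an open set $O$ if $u(\overline\D) \subset O$.

\subsection{Attaching small discs}

We begin with a correction lemma, based on the similarity principle for generalized analytic functions \cite{Ve}.

\begin{lemma}\label{LemCorr}
For every $M > 0$ there is $C_M > 0$ with the following property. Let $a$ be continuous on $\C^2$, let $f \in C^\infty(\overline\D)$ be holomorphic in $\D$, and let $G \in W^{1,4}(\D)$. Put $E = G_{\overline\zeta} - a(f,G)\overline{f'}$. Assume that for some $\eta \ge C_M \Vert E \Vert_{L^4}$ we have
\begin{equation}\label{HypCorr}
\vert a(f,G+\xi) - a(f,G) \vert \, \vert f' \vert \le M \vert \xi \vert \quad \mbox{on } \D, \mbox{ for all } \xi \in \C \mbox{ with } \vert \xi \vert \le \eta.
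\end{equation}
Then there is an $a$-disc $(f,g)$ such that $\sup \vert g - G \vert \le C_M \Vert E \Vert_{L^4}$.
\end{lemma}

\begin{proof}
We may assume that $\delta = \Vert E \Vert_{L^4}$ is positive. Let $T: L^4(\D) \to W^{1,4}(\D)$ be the Cauchy-Green operator, so that $(TF)_{\overline\zeta} = F$. For $\xi$ in the closed ball of radius $\eta$ in $C(\overline\D)$, put
$$
N = \left(a(f,G+\xi) - a(f,G)\right)\overline{f'}, \qquad c = \frac{N \overline\xi}{\vert \xi \vert^2 + \delta^2}, \qquad b = \frac{N \delta^2}{\vert \xi \vert^2 + \delta^2}.
$$
Then $N = c\xi + b$, $\vert c \vert \le M$ and $\vert b \vert \le M\delta$. The map
$$
\xi \mapsto e^{Tc}\, T\left(e^{-Tc}(b - E)\right)
$$
is continuous for the uniform norm. Its values are bounded by $C_M \delta$, both uniformly and in $W^{1,4}(\D)$, for a constant $C_M$ depending only on $M$. Hence it is a compact map of the ball into itself, and it has a fixed point $\xi$ by the Schauder theorem. This fixed point satisfies $\xi_{\overline\zeta} = c\xi + b - E = N - E$, so $g = G + \xi$ is as required.
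\end{proof}

Applying the lemma with $G = g$, we get the following

\begin{cor}\label{CorStab}
Let $a_\ell \to a$ uniformly on $\C^2$ as $\ell \to 0$, with uniformly bounded Lipschitz constants. Then every $a$-disc is the uniform limit on $\overline\D$ of $a_\ell$-discs as $\ell \to 0$.
\end{cor}

In the rest of this subsection $a = \psi_{\overline z}$, where $\psi \in C^\infty_c(\C^2)$ is complex valued. For $p = (z,w)$ and $\tau \in \C$ we define the vertical and the horizontal moves
$$
V(p,\tau) = (z, w+\tau), \qquad H(p,\tau) = \left(z+\tau,\ w + \psi(z+\tau,w) - \psi(z,w)\right).
$$
Let $O \subset \C^2$ be a bounded open set and let $\Phi$ be $V$ or $H$. A continuous function $r \ge 0$ with compact support in $O$ is called admissible for $\Phi$ if the following conditions hold at every $p \in \supp r$:
\begin{itemize}
\item[(a)] $\Phi(p,\tau) \in O$ for $\vert \tau \vert \le r(p)$;
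\item[(b)] if $\Phi = H$, there is an open set $W \subset \C$ which contains the second coordinate of $H(p,\tau)$ for all $\vert \tau \vert \le r(p)$, and such that $a$ is independent of $w$ on $\C \times W$.
\end{itemize}
To such a pair $(\Phi,r)$ we associate the averaging operator on $C(\overline O)$ given by
$$
S\varphi(p) = \int_{b\D} \varphi\left(\Phi(p, r(p)\tau)\right) dm(\tau).
$$
It preserves inequalities and constants. The next lemma uses the method of E. Poletsky \cite{Po} and of S. Bu and W. Schachermayer \cite{Bu-Sc}; see \cite{Co-Su-Tu, Ku} for other almost complex versions.

\begin{lemma}\label{LemAttach}
Let $S_1, \dots, S_k$ be averaging operators as above and let $u$ be an $a$-disc lying in $O$. There are $a$-discs $u_N$ lying in $O$, converging to $u$ locally uniformly in $\D$, such that for every $\varphi \in C(\overline O)$
$$
\int_{b\D} \varphi(u_N)\, dm \longrightarrow \int_{b\D} (S_1 \cdots S_k \varphi)(u)\, dm.
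$$
\end{lemma}

\begin{proof}
By induction and a diagonal argument, it is enough to treat one operator, associated with $(\Phi,r)$. On $b\D$ the function $r \circ u$ is a uniform limit of smooth functions $\rho$ such that $0 \le \rho \le r \circ u$. We fix such a $\rho$. By a second diagonal argument it suffices to construct discs for which the limit of the integrals is
\begin{equation}\label{Lim}
\int_{b\D}\int_{b\D} \varphi\left(\Phi(u(\zeta), \rho(\zeta)\tau)\right) dm(\tau)\, dm(\zeta).
\end{equation}

Consider the holomorphic functions
$$
\delta_N(\zeta) = \frac{1}{2\pi i}\int_{b\D} \frac{\tau^N \rho(\tau)}{\tau - \zeta}\, d\tau = \sum_{j \ge -N} \widehat\rho(j)\, \zeta^{N+j}.
$$
The series shows that $\delta_N \in C^\infty(\overline\D)$ and that $\delta_N - \zeta^N\rho \to 0$ uniformly on $b\D$. Hence $\vert \delta_N \vert \le \tilde\rho + o(1)$ on $\overline\D$, where $\tilde\rho$ is the harmonic extension of $\rho$. Integration by parts in the integral shows that $\delta_N$ and $\delta_N'$ tend to $0$ uniformly on compact subsets of $\overline\D \setminus \supp\rho$.

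Write $u = (f,g)$ and put $(f_N,G_N) = \Phi(u,\delta_N)$. If $\zeta$ is close to $\supp\rho$ and $N$ is large, then $(u(\zeta),\delta_N(\zeta))$ is close to the compact set
$$
\{ (u(\zeta'),\tau) : \zeta' \in \supp\rho,\ \vert \tau \vert \le \rho(\zeta') \}.
$$
By (a), the maps $(f_N,G_N)$ therefore take their values in a fixed compact subset of $O$ for large $N$. Put $E_N = (G_N)_{\overline\zeta} - a(f_N,G_N)\overline{f_N'}$.

\vspace{1mm}
\noindent{\bf Claim.} We have $\Vert E_N \Vert_{L^4} \to 0$, and for large $N$ the pair $(f_N,G_N)$ satisfies (\ref{HypCorr}) with $M$ and $\eta > 0$ independent of $N$.
\vspace{1mm}

If $\Phi = V$, then $f_N = f$ and $\vert E_N \vert \le C \vert \delta_N \vert$, and the Claim follows. Let $\Phi = H$. By (b) and compactness, there are $\eta > 0$ and a relatively open neighborhood $U$ of $\supp\rho$ in $\overline\D$ such that, for large $N$,
\begin{equation}\label{Flat}
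a(f_N, G_N + \xi) = a(f_N,g) \quad \mbox{on } U, \mbox{ for all } \vert \xi \vert \le \eta.
\end{equation}
The left side of (\ref{HypCorr}) thus vanishes on $U$. Outside $U$ the derivatives $f_N'$ are uniformly bounded, so (\ref{HypCorr}) holds there too. Differentiating $G_N = g + \psi(f_N,g) - \psi(f,g)$ and using (\ref{Tri}) and $\psi_{\overline z} = a$, we find
$$
E_N = \left(a(f_N,g) - a(f_N,G_N)\right)\overline{f_N'} + O\left(\vert \delta_N \vert \, \vert \nabla g \vert\right).
$$
The first term vanishes on $U$ by (\ref{Flat}) and tends to $0$ uniformly outside $U$. The second one tends to $0$ in $L^4$ by dominated convergence. The Claim is proved.

Lemma~\ref{LemCorr} now gives $a$-discs $u_N$ such that $u_N - \Phi(u,\delta_N) \to 0$ uniformly on $\overline\D$. They lie in $O$ for large $N$ and converge to $u$ locally uniformly in $\D$. Finally, for every continuous function $F$ on $b\D \times b\D$, the integrals $\int F(\zeta,\zeta^N)\,dm$ tend to the mean of $F$, as one checks on trigonometric polynomials. This gives the limit (\ref{Lim}).
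\end{proof}

\subsection{Moving the boundary of a disc}

The box of center $(z_0, s_0+it_0)$ and of size $R$ is the set
$$
\{ \vert z - z_0 \vert < R,\ \vert s - s_0 \vert < R,\ \vert t - t_0 \vert < R \}.
$$
The following proposition is the main step in the proof of Theorem~\ref{Thm1}.

\begin{prop}\label{PropMove}
Let $O$ be such a box, let $a = \psi_{\overline z}$ with $\psi \in C_c^\infty(\C^2)$, and let $u$ be an $a$-disc lying in $O$. Fix $\varepsilon > 0$ and a sign $\pm$. Then for all small $\ell > 0$ there are $\psi_\ell \in C_c^\infty(\C^2)$ and an $a_\ell$-disc $u_\ell = (f_\ell,g_\ell)$ lying in $O$, where $a_\ell = (\psi_\ell)_{\overline z}$, such that:
\begin{itemize}
\item[(i)] $a_\ell \to a$ uniformly as $\ell \to 0$, with uniformly bounded Lipschitz constants;
\item[(ii)] $u_\ell \to u$ locally uniformly in $\D$ as $\ell \to 0$;
\item[(iii)] $m\{ \zeta \in b\D : \pm(\re g_\ell(\zeta) - s_0) \le R/2 \} < \varepsilon$.
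\end{itemize}
\end{prop}

\begin{proof}
After a translation and, if necessary, the change $w \mapsto -w$, the center is $0$ and the sign is $+$. We denote by $O_{R'}$ the box of center $0$ and of size $R'$.

\medskip

{\bf Step 1. Test functions.} Choose $R/2 < R_0 < R_1 < R_2 < R$ such that $u$ lies in $O_{R_0}$. Let $\chi$ and $\chi_1$ be continuous functions with values in $[0,1]$, compactly supported in $O$ and in $O_{R_2}$ respectively, such that $\chi = 1$ on $O_{R_2}$ and $\chi_1 = 1$ on $O_{R_1}$. Let $\varphi_1(z,t) \ge 0$ be a smooth function equal to $0$ where $\max(\vert z \vert, \vert t \vert) \le R_0$ and to $1$ where $\max(\vert z \vert, \vert t \vert) \ge R_1$. Put
$$
\varphi = \varphi_1(z,t) + e^{-\lambda(s+R_1)},
$$
with $\lambda > 0$ so large that $\varphi \le \varepsilon/4$ on $O_{R_0}$. Then $\partial\varphi/\partial s$ is bounded above by a negative constant on $\overline O$, and
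\begin{equation}\label{Cover}
\varphi + \chi_1 \ge 1 \quad \mbox{on } \{ s \le R/2 \}.
\end{equation}

\medskip

{\bf Step 2. The perturbation.} Let $q:\R \to \R$ be smooth, with $q(s+1) = q(s)+1$ and $q = 0$ on $[-1/3,1/3]$. Put $q_\ell(w) = \ell q(s/\ell) + i\ell q(t/\ell)$. The maps $q_\ell$ have uniformly bounded Lipschitz constants and satisfy $q_\ell(w) = w + O(\ell)$. Moreover, $q_\ell$ is constant on each cell
$$
\{ \vert s - j\ell \vert < \ell/3,\ \vert t - j'\ell \vert < \ell/3 \}, \qquad j,j' \in \Z.
$$
Fix $\theta \in C_c^\infty(\C^2)$ equal to $1$ near $\overline O$. For a constant $L > 0$, to be fixed in Step 5, we set
$$
\psi_\ell(z,w) = \psi(z,q_\ell(w)) - L\ell^2\, \theta(z,q_\ell(w)) \cos\gamma, \qquad \gamma = \frac{\pi\,(x - \re q_\ell(w))}{2\ell}.
$$
For each fixed $L$, we have $a_\ell - a = O(\ell)$ and the first derivatives of $a_\ell$ stay bounded as $\ell \to 0$. This gives (i). The function $a_\ell$ is independent of $w$ on the product of $\C$ with any cell.

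From now on $\ell$ is so small that $L\ell \le 1$ and that $\theta(z,q_\ell(w)) = 1$ on a fixed neighborhood of $\overline O$. On this neighborhood the differential of $\psi_\ell$ with respect to $(x,y)$ has norm at most $C_0 = \sup \Vert d\psi \Vert + 2$.

\medskip

{\bf Step 3. Choice of the radii.} Let $\beta(x,s,t)$ be the product of the positive parts of the three functions
$$
\frac16 - \operatorname{dist}(s,\Z), \qquad \frac16 - \operatorname{dist}(t,\Z), \qquad \cos\frac{\pi(x - q(s))}{2} - \frac12.
$$
It is a continuous function from $(\R/4\Z)^3$ to $[0,1]$. For every $x$ we have $\beta(x,j,0) > 0$, where $j$ is an integer closest to $x$. Hence the mean of $\beta(x,\cdot,\cdot)^2$ on $(\R/4\Z)^2$ is bounded below by a positive constant. Large circles become equidistributed in this torus, uniformly with respect to their centers, because the Fourier transform of $m$ tends to $0$ at infinity. The functions $\beta(x,\cdot,\cdot)^2$ form a compact family, so there are $\varrho, b > 0$ such that the mean of each of them on every circle of radius $\varrho$ is at least $b$.

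Put $\kappa = 1/(7C_0)$ and
$$
r_V = \varrho\ell\chi, \qquad r_H = \kappa\ell\chi \cdot \beta(x/\ell,s/\ell,t/\ell).
$$
For small $\ell$ these radii are admissible for the moves $V$ and $H$ associated with $\psi_\ell$. Indeed, (a) holds because the moves have size $O(\ell)$ and start from $\supp\chi$. At a point of $\supp r_H$, both $s$ and $t$ are within $\ell/6$ of $\ell\Z$, and the horizontal move changes $w$ by at most $C_0\kappa\ell < \ell/6$. So $w$ stays in one cell, which gives (b). Denote by $S_V$ and $S_H$ the corresponding operators and put $S = S_VS_H$.

\medskip

{\bf Step 4. Estimate of the drift.} In this step all constants, including those in the symbols $O(\cdot)$, are independent of $L$ and $\ell$. Fix $p = (z,w)$ with $r = r_H(p) > 0$. For $\tau \in b\D$, let
$$
D(\tau) = \psi_\ell(z + r\tau,w) - \psi_\ell(z,w)
$$
be the increment of $w$ under the horizontal move. Then $\vert D \vert \le \ell$. The first term of $\psi_\ell$ contributes $O(\ell^2)$ to the mean of $D$. The contribution of the second term is real and equals
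$$
L\ell^2 \cos\gamma \int_{b\D} \left(1 - \cos\frac{\pi r \re\tau}{2\ell}\right) dm(\tau) \ \ge\ \frac{L r^2}{8}.
$$
Here we used $\cos\gamma \ge 1/2$, $r \le \ell$, and $1 - \cos v \ge v^2/4$ for $\vert v \vert \le \pi/2$. The increment of $z$ has mean zero. By the Taylor formula and the negative upper bound for $\partial\varphi/\partial s$, we obtain on $\overline O$
$$
S_H\varphi \le \varphi + C_1\ell^2 - c_1 L r_H^2, \qquad S_V\varphi \le \varphi + C_1\ell^2,
$$
with $C_1, c_1 > 0$. If $p \in \supp\chi_1$ and $\ell$ is small, then $\chi = 1$ at $p$ and on the vertical circle of center $p$ and of radius $\varrho\ell$. By Step 3 it follows that $S_V(r_H^2) \ge \kappa^2 b\, \ell^2 \chi_1$. Therefore there are $C, c > 0$ such that
\begin{equation}\label{Drift}
S\varphi \le \varphi + C\ell^2 - cL\ell^2\chi_1 \quad \mbox{on } \overline O.
\end{equation}

\medskip

{\bf Step 5. Iteration.} We now put $T = \varepsilon/(4C)$ and $L = 4/(cT)$. Let $K$ be the integer part of $T/\ell^2$; for small $\ell$ we have $T/2 \le K\ell^2 \le T$. By Corollary~\ref{CorStab}, there are $a_\ell$-discs $v_\ell$ converging to $u$ uniformly on $\overline\D$. For small $\ell$ they lie in $O_{R_0}$, so that $\varphi(v_\ell) \le \varepsilon/4$. Iterating (\ref{Drift}), we get for $0 \le k \le K$
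$$
\int_{b\D} (S^k\varphi)(v_\ell)\, dm + cL\ell^2 \sum_{j=0}^{k-1} \int_{b\D} (S^j\chi_1)(v_\ell)\, dm \le \frac{\varepsilon}{4} + Ck\ell^2 \le \frac{\varepsilon}{2}.
$$
Since $cL\ell^2K \ge 2$, the case $k = K$ gives an index $j < K$ such that $\int (S^j\chi_1)(v_\ell)\,dm \le \varepsilon/4$. Together with the case $k = j$, this yields
$$
\int_{b\D} \left(S^j(\varphi + \chi_1)\right)(v_\ell)\, dm \le \frac{3\varepsilon}{4}.
$$
By Lemma~\ref{LemAttach}, there is an $a_\ell$-disc $u_\ell$ lying in $O$ such that $\vert u_\ell - v_\ell \vert < \ell$ for $\vert \zeta \vert \le 1-\ell$ and $\int (\varphi + \chi_1)(u_\ell)\,dm < \varepsilon$. The first inequality gives (ii), and the second one gives (iii) in view of (\ref{Cover}).
\end{proof}

\vspace{2mm}
\noindent{\sl Proof of Theorem~\ref{Thm1}.} Let $O^1, O^2, \dots$ be the boxes with rational centers and sizes. Every nonempty open set contains the closure of one of them. Denote by $R_i$ the size of $O^i$ and by $s_i$ the $s$-coordinate of its center. Choose a sequence of pairs $(i_j,\epsilon_j)$, $j \ge 1$, in which every pair $(i,\pm 1)$ occurs infinitely often. Fix a small $\varepsilon_0 > 0$.

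We construct by induction functions $a_j = (\psi_j)_{\overline z}$ with $\psi_j \in C_c^\infty(\C^2)$, $a_j$-discs $u_{i,j} = (f_{i,j},g_{i,j})$ lying in $O^i$, and radii $r_j$ increasing to $1$. For each $j$, all but finitely many of the discs will be constant. We start from $\psi_0 = 0$, $r_0 = 1/2$ and the constant discs at the centers of the boxes.

At the step $j$ we apply Proposition~\ref{PropMove} to $u_{i_j,j-1}$, with the sign $\epsilon_j$ and with $2^{-j}$ in place of $\varepsilon$. We apply Corollary~\ref{CorStab} to the other nonconstant discs and keep the other constant discs unchanged. If $\ell$ is small enough, we obtain, using Lemma~\ref{LemMod},
$$
\Vert a_j - a_{j-1} \Vert_\omega \le 2^{-j}\varepsilon_0, \qquad \sup_{\vert \zeta \vert \le r_{j-1}} \vert u_{i,j} - u_{i,j-1} \vert \le 2^{-j}R_i/4 \quad \mbox{for all } i.
$$
Since $g_{i_j,j}$ is continuous on $\overline\D$, we can then choose $r_j < 1$, larger than $r_{j-1}$ and than $1 - 1/j$, such that the set
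$$
B_j = \left\{ \zeta \in b\D : \epsilon_j\left(\re g_{i_j,j}(r_j\zeta) - s_{i_j}\right) \le R_{i_j}/2 \right\}
$$
satisfies $m(B_j) < 2^{-j}$.

The functions $a_j$ converge uniformly to a function $a$ with $\Vert a \Vert_\omega \le \varepsilon_0$. For small $\varepsilon_0$ the associated structure $J$ satisfies $\Vert J - J_{st} \Vert_\omega < \varepsilon$. For each $i$, the discs $u_{i,j}$ converge locally uniformly to a map $u_i = (f_i,g_i)$ from $\D$ to $\overline{O^i}$. The derivatives $f_{i,j}'$ also converge locally uniformly, so $u_i$ satisfies (\ref{Tri}) in the sense of distributions. Since $(g_i)_{\overline\zeta}$ is continuous, $g_i$ belongs to $W^{1,2}_{loc}$, and $u_i$ is $J$-holomorphic.

By the Borel-Cantelli lemma, almost every $\zeta \in b\D$ belongs to only finitely many $B_j$. We also have $\vert u_i - u_{i,j} \vert \le R_i/4$ on the circle of radius $r_j$. Hence, for such a point $\zeta$ and for every $i$,
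$$
\liminf_{r \to 1} \re g_i(r\zeta) \le s_i - R_i/4, \qquad \limsup_{r \to 1} \re g_i(r\zeta) \ge s_i + R_i/4.
$$
So $u_i$ has no radial limit at $\zeta$. \qed

\vspace{2mm}
Combining Theorem~\ref{Thm1} with Proposition~\ref{PropLip} (and its proof) and with the theorem of Ivashkovich and Rosay, we obtain the following

\begin{cor}\label{CorSharp}
Let $n \ge 2$. For a modulus of continuity $\omega$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\omega$ is Lipschitz;
\item[(ii)] for every structure $J$ on $\C^n$ with $\Vert J \Vert_\omega < \infty$, every point has a neighborhood carrying a strictly $J$-plurisubharmonic function;
\item[(iii)] for every such $J$, every point has a neighborhood in which all $J$-holomorphic discs have radial limits almost everywhere.
\end{itemize}
For the structure of Theorem~\ref{Thm1}, no nonempty open set carries a strictly $J$-plurisubharmonic function.
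\end{cor}

Taking $\omega(t) = t\log(1/t)$ near $0$, we get a single such structure which is H\"older continuous with every exponent smaller than $1$.

\section{Discs without asymptotic values}

A map $u$ defined on $\D$ has an asymptotic value if $u \circ \gamma$ has a limit at $1$ for some continuous path $\gamma: [0,1) \to \D$ with $\vert \gamma \vert \to 1$. The discs of the previous section have radial limits at most on a set of measure zero. In dimension at least three this set can be made empty.

\begin{thm}\label{Thm2}
Let $n \ge 3$, let $\omega$ be a modulus of continuity which is not Lipschitz, and let $\varepsilon > 0$. There exists an almost complex structure $J$ on $\C^n$, smooth outside the origin and satisfying $\Vert J - J_{st} \Vert_\omega < \varepsilon$, such that every neighborhood of the origin contains a smooth $J$-holomorphic disc with no asymptotic value.
\end{thm}

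The proof has two ingredients, which we treat first.

\subsection{A compact set on which the hyperplane class vanishes}

Let $Y$ be the quotient of $(\C^2 \setminus \{0\}) \times \C$ by the action $\lambda \cdot (Z_0,Z_1,Z_2) = (\lambda Z_0, \lambda Z_1, \lambda^5 Z_2)$ of $\C^*$. This is the total space of the line bundle $\mathcal O(5)$ over $\PP^1$, and we denote by $\pi: Y \to \PP^1$ its projection.

The set $K$ below is the image of a lamination with no invariant transverse measure. It is classical that a form which is positive along the leaves of such a lamination can be exact; see D. Sullivan \cite{Su}, and the example of D. McDuff \cite{McD}. We give a direct construction.

\begin{lemma}\label{LemModel}
There are a compact set $K \subset Y$, a domain $\Omega \subset \PP^1$ whose complement is a Cantor set, and a holomorphic map $h: \Omega \to Y$ with $h(\Omega) \subset K$, such that:
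\begin{itemize}
\item[(i)] the bundle $\pi^*\mathcal O(2)$ has a continuous nowhere vanishing section over $K$;
\item[(ii)] if $\gamma: [0,1) \to \Omega$ is a path and $h \circ \gamma$ has a limit, then $\gamma$ has a limit in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G \subset PSL_2(\R)$ be generated by the three involutions
$$
w \mapsto c - \frac{1}{w-c}, \qquad c = -3,\ 0,\ 3.
$$
Each of them exchanges the two sides of the circle $\vert w - c \vert = 1$ and fixes the points $c \pm i$. The three closed discs bounded by these circles are disjoint. By the Klein combination theorem (see \cite{Ma}), $G$ is discrete and is the free product of three groups of order two. Its limit set is a Cantor set $\Lambda \subset \R$, and the common exterior of the circles is a fundamental domain for its action on $\Omega = \PP^1 \setminus \Lambda$. In the quotient each circle is folded onto an arc, so $\Omega/G$ is a sphere.

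Let $x: \Omega \to \PP^1$ be the quotient map, normalized by $x(\infty) = \infty$. Its poles are simple. It has six finite critical values $e_1, \dots, e_6$, and it has local degree two at every point above them. We put $Q(x) = \prod (x - e_j)$ and $B = \{e_1, \dots, e_6, \infty\}$.

For $w \in \Omega$ and $t \in \Lambda$ define
$$
v(w,t) = (w-t)^2 x'(w), \qquad y(w,t) = \frac{Q(x(w))}{x'(w)}\, \frac{\partial_w v}{v}, \qquad s(w,t) = \frac{Q(x(w))}{v^2}.
$$
Every $g \in G$ satisfies $(gw - gt)^2 = (w-t)^2g'(w)g'(t)$, and therefore $v(gw,gt) = g'(t)\,v(w,t)$. Since $t$ is real, $g'(t) > 0$. So under the diagonal action of $G$ the function $y$ is invariant, and $s$ is multiplied by a positive number.

Let us examine these functions above $B$. The function $v$ is the derivative of $x$ along the vector field $(w-t)^2\partial_w$, which is holomorphic and has no zero on $\Omega$. In a local coordinate $\tau$ this field is $b\,\partial_\tau$, where $b = b(\tau,t)$ does not vanish. Near a critical point we choose $\tau$ such that $x = e_j + \tau^2$. Then $v = 2b\tau$ and
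$$
y = \frac{Q'(e_j)}{2} + O(\tau), \qquad s = \frac{Q'(e_j)}{4b^2} + O(\tau).
$$
Near a pole we choose $\tau = 1/x$. Then $v = -b/\tau^2$ and
$$
\frac{y}{x^5} = 2 + O(\tau), \qquad \frac{s}{x^2} = \frac{1}{b^2} + O(\tau).
$$
At all other points $y$ is finite, and $s$ is finite and nonzero.

Let $\mathcal L$ be the compact space $(\Omega \times \Lambda)/G$. By these expansions, $(w,t) \mapsto [1 : x : y]$ defines a continuous map $\mathbf h: \mathcal L \to Y$, holomorphic in $w$. They also show that $s$ is a nowhere vanishing section of $x^*\mathcal O(2)$ over $\Omega \times \Lambda$. After division by its Fubini-Study norm it becomes $G$-invariant, and we obtain a continuous unit section $\mathbf s$ over $\mathcal L$. We set $K = \mathbf h(\mathcal L)$ and $h = \mathbf h(\cdot,t_0)$ for a fixed $t_0 \in \Lambda$.

To prove (i) we must push $\mathbf s$ down to $K$. The map $\mathbf h$ is injective above $\PP^1 \setminus B$, because for fixed $w$ the function $\partial_w v/v = 2/(w-t) + x''/x'$ is injective in $t$. Let $e \in B$ and let $s_e$ be a continuous unit section of $\mathcal O(2)$ near $e$. The fiber $\mathcal L_e$ of $\mathcal L$ above $e$ is $\Lambda$ or the quotient of $\Lambda$ by an involution, so it is compact and totally disconnected. Hence the circle valued function $\mathbf s/s_e$ has a continuous argument $\vartheta$ on $\mathcal L_e$, and then also on a neighborhood of $\mathcal L_e$. We multiply $\mathbf s$ by $e^{-i\chi\vartheta}$, where $\chi$ is supported in this neighborhood and equals $1$ near $\mathcal L_e$. Doing this for each $e \in B$, with disjoint supports, we get a unit section equal to $s_e$ near every $\mathcal L_e$. It is constant on the fibers of the quotient map $\mathbf h: \mathcal L \to K$, so it defines a continuous section over $K$.

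To prove (ii), assume that $x \circ \gamma$ tends to $x_0$. If $U$ is a small disc centered at $x_0$, then $\gamma$ eventually stays in one component of $x^{-1}(U)$. The map $x$ is proper from this component to $U$, and $x_0$ has exactly one preimage in it. So $\gamma$ tends to this preimage.
\end{proof}

\subsection{Homogeneous polynomials bounded from below}

The next lemma is a variant of the theorem of J. Ryll and P. Wojtaszczyk \cite{Ry-Wo}. It is a holomorphic form of a special case of the transversality theorems of S. Donaldson \cite{Do} and D. Auroux \cite{Au}, and we claim no novelty for it. We give a short proof using the Lov\'asz local lemma \cite[Chapter 5]{Al-Sp}: if each of finitely many events has probability at most $p$ and is independent of the family formed by all but $d$ of the other ones, and if $ep(d+1) \le 1$, then with positive probability none of them occurs.

\begin{lemma}\label{LemPoly}
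There is $c > 0$ such that for every large $k$ there is a homogeneous polynomial map $P: \C^3 \to \C^3$ of degree $k$ satisfying $c \le \vert P \vert \le 1$ on the unit sphere.
\end{lemma}

\begin{proof}
For unit vectors $Z, W$ put $d_k([Z],[W]) = \sqrt k \arccos \vert \langle Z,W \rangle \vert$. This is a distance on $\PP^2$, and $\vert \langle Z,W \rangle \vert^k \le e^{-d_k^2/2}$. Choose a maximal $1$-separated set of points $p_i = [W_i]$ with $\vert W_i \vert = 1$. The closed balls $B_i$ of center $p_i$ and of radius $1$ cover $\PP^2$, and a ball of radius $D \ge 1$ contains at most $CD^4$ of the points $p_i$. In this proof $C$ denotes absolute constants.

Let $\xi_i$ be independent random vectors, uniformly distributed in the unit ball of $\C^3$, and put
$$
P(Z) = \sum_j \langle Z,W_j \rangle^k \xi_j.
$$
Then $\vert P \vert \le C$ on the unit sphere. Denote by $P_i$ the part of this sum corresponding to $d_k(p_i,p_j) \le D$. For unit vectors $Z$ above $B_i$ we have $\vert P - P_i \vert \le Ce^{-D^2/4}$ and $\vert \langle Z,W_i \rangle \vert^k \ge 1/2$.

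For $0 < \eta < 1$, let $\mathcal E_i$ be the event that $\vert P_i(Z) \vert < \eta$ for some unit vector $Z$ above $B_i$. It implies that $-\xi_i$ is within $2\eta$ of $F_i(B_i)$, where
$$
F_i([Z]) = \frac{P_i(Z)}{\langle Z,W_i \rangle^k} - \xi_i.
$$
The map $F_i$ does not depend on $\xi_i$. For large $k$ it is holomorphic and bounded by $C$ on the ball of center $p_i$ and of radius $2$, so it is $C$-Lipschitz on $B_i$ for the distance $d_k$. The $2\eta$-neighborhood of $F_i(B_i)$ is therefore covered by $C\eta^{-4}$ balls of radius $C\eta$ in $\C^3$, and $\mathcal E_i$ has probability at most $C\eta^2$.

The event $\mathcal E_i$ is independent of the family of the $\mathcal E_j$ with $d_k(p_i,p_j) > 2D$. So the local lemma applies with $\eta = c_0D^{-2}$ for a small absolute constant $c_0$. Fix $D$ so large that $Ce^{-D^2/4} \le \eta/2$. For some choice of the $\xi_i$ we then have $\eta/2 \le \vert P \vert \le C$ on the unit sphere, and it remains to divide $P$ by $C$.
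\end{proof}

\subsection{Construction of the discs}

\noindent{\sl Proof of Theorem~\ref{Thm2}.} We work in $\C^3$ until the last step. Let $k$ be large, let $P$ be given by Lemma~\ref{LemPoly}, and let $[P]: \PP^2 \to \PP^2$ be the induced finite map.

\medskip

{\bf Step 1. The perturbation.} The map $\Pi([Z]) = [Z_0 : Z_1 : Z_2^5]$ from $\PP^2 \setminus \{[0:0:1]\}$ onto $Y$ is proper and finite, and the pull-back of $\pi^*\mathcal O(2)$ by $\Pi$ is the bundle $\mathcal O(2)$ of $\PP^2$. By Lemma~\ref{LemModel}, this bundle has a continuous nowhere vanishing section over the compact set $K' = \Pi^{-1}(K)$. Extending and smoothing it, we get a smooth function $\sigma$ on $\C^3 \setminus \{0\}$ which has no zero above $K'$ and satisfies $\sigma(\lambda Z) = \lambda^2\sigma(Z)$ for $\lambda \in \C^*$.

Near $K'$ the form $\overline\partial\sigma/\sigma$ descends to $\PP^2$. Let $\alpha$ be a smooth $(0,1)$-form on $\PP^2$ which coincides with it near $K'$. Neither $\sigma$ nor $\alpha$ depends on $k$. We put
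$$
\alpha_k = \frac{1}{2k}\,[P]^*\alpha,
$$
and we denote by $\sum_j b_j(Z)\, d\overline Z_j$ the pull-back of $\alpha_k$ to $\C^3 \setminus \{0\}$.

Given a point of $\PP^2$, choose unitary coordinates on the source of $P$ in which this point is $[1:0:0]$. For $z' \in \C^2$ with $\vert z' \vert \le k^{-1/2}$ we have $c \le \vert P(1,z') \vert \le \sqrt e$. By the Cauchy estimates, the derivatives of order one and two of $P(1,z')$ at $z' = 0$ are $O(k^{1/2})$ and $O(k)$ respectively. The pull-back of $\alpha$ to $\C^3 \setminus \{0\}$ is bounded in $C^1$ on the shell $c \le \vert Z \vert \le \sqrt e$. It follows that
$$
b_j = O(k^{-1/2}), \qquad \nabla b_j = O(1) \qquad \mbox{for } 1/2 \le \vert Z \vert \le 2.
$$
Let $\chi \in C_c^\infty(\{1/2 < \vert Z \vert < 2\})$ be equal to $1$ for $3/4 \le \vert Z \vert \le 5/4$, and let $A_k$ be the matrix with entries $-\chi(Z) Z_i b_j(Z)$. Then $A_k$ is smooth, $A_k \to 0$ uniformly, and the Lipschitz constants of the $A_k$ are uniformly bounded.

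\medskip

{\bf Step 2. A holomorphic disc in $\PP^2$.} The map $\Gamma = \Pi \circ [P]$ is defined outside a finite subset of $\PP^2$, and it is proper and finite onto $Y$. Hence the analytic set
$$
\{ (w,p) : w \in \Omega,\ \Gamma(p) = h(w) \}
$$
is a curve whose projection to $\Omega$ is proper and finite. Let $X$ be the normalization of one of its irreducible components. It is a finite branched covering of $\Omega$, so its universal covering is $\D$. Let $v: \D \to \PP^2$ be the composition of the covering map with the projection to the second factor. Then $v$ takes its values in the compact set $\Gamma^{-1}(K) = [P]^{-1}(K')$.

The disc $v$ has no asymptotic value. Indeed, let $\gamma$ be a path in $\D$ such that $v \circ \gamma$ has a limit. Then $\Gamma \circ v \circ \gamma$ has a limit, so the image of $\gamma$ in $\Omega$ has a limit in $\Omega$ by Lemma~\ref{LemModel}(ii). The image of $\gamma$ in $X$ is then relatively compact and its cluster set is finite and connected, so it has a limit in $X$. Since $\D \to X$ is a covering, $\gamma$ has a limit in $\D$. In particular $\vert \gamma \vert$ does not tend to $1$.

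\medskip

{\bf Step 3. Lifting the disc.} Write $v = [V]$ with $V: \D \to \C^3 \setminus \{0\}$ holomorphic. The function $\sigma(P(V))$ is smooth and has no zero on $\D$. We choose a smooth branch
$$
\lambda = \sigma(P(V))^{-1/(2k)}
$$
and we put $u = \lambda V$. Then $\sigma(P(u)) = 1$. Above $K'$ the function $\vert \sigma(Z) \vert$ is comparable to $\vert Z \vert^2$, and $\vert P(u) \vert$ is comparable to $\vert u \vert^k$. So $\vert u \vert^k$ lies between two positive constants independent of $k$, and $3/4 \le \vert u \vert \le 5/4$ on $\D$ for large $k$. Since $[u] = v$, the map $u$ has no asymptotic value.

As $P \circ V$ is holomorphic, we have $\lambda_{\overline\zeta}/\lambda = -(v^*\alpha_k)(\partial/\partial\overline\zeta)$. We may compute $v^*\alpha_k$ by means of any smooth lift of $v$, and in particular by means of $u$. This gives
$$
u_{\overline\zeta} = \frac{\lambda_{\overline\zeta}}{\lambda}\, u = -u \sum_j b_j(u)\, \overline{(u_j)_\zeta} = A_k(u)\, \overline{u_\zeta}.
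$$
Thus $u$ is a smooth $J_{A_k}$-holomorphic disc. We denote it by $u^k$.

\medskip

{\bf Step 4. Rescaling.} If $n > 3$, we complete $A_k$ by zero entries, multiply it by a fixed cut-off function of the last $n-3$ variables equal to $1$ at $0$, and view $u^k$ as a disc in $\C^3 \times \{0\}$. In all cases we may assume that $A_k$ is supported in the ball of radius $3$ in $\C^n$.

Put $p_j = (2^{-j},0,\dots,0)$ and $\rho_j = 2^{-j-4}$. The closed balls of centers $p_j$ and of radii $3\rho_j$ are pairwise disjoint. Fix a small $\varepsilon_0 > 0$. By Step 1 and Lemma~\ref{LemMod}, we can choose $k_j$ so large that the function
$$
A^j(Z) = A_{k_j}\left((Z - p_j)/\rho_j\right)
$$
satisfies $\Vert A^j \Vert_\omega \le 2^{-j}\varepsilon_0$. The sum $A = \sum_{j \ge 1} A^j$ is smooth outside the origin, and $J = J_A$ satisfies $\Vert J - J_{st} \Vert_\omega < \varepsilon$ if $\varepsilon_0$ is small. The discs $p_j + \rho_j u^{k_j}$ are $J$-holomorphic, have no asymptotic value, and tend to the origin uniformly. \qed

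\vspace{2mm}
We conclude with an application in which no almost complex structure appears. Let $\omega_{st}$ be the standard symplectic form. Following P. Pankka \cite{Pa}, a continuous map $u: \D \to \C^n$ of class $W^{1,2}_{loc}$ is a $K$-quasiregular $\omega_{st}$-curve if $\Vert du \Vert^2 \le K\,\omega_{st}(\partial_1 u, \partial_2 u)$ almost everywhere. For $K = 1$ these are the holomorphic maps.

\begin{cor}
For every $K > 1$ there is a smooth bounded $K$-quasiregular $\omega_{st}$-curve $\D \to \C^3$ with no asymptotic value.
\end{cor}

\begin{proof}
The disc $u = u^k$ satisfies $\vert u_{\overline\zeta} \vert \le \varepsilon_k \vert u_\zeta \vert$ with $\varepsilon_k = O(k^{-1/2})$. Since $\Vert du \Vert \le \vert u_\zeta \vert + \vert u_{\overline\zeta} \vert$ and $\omega_{st}(\partial_1 u,\partial_2 u) = \vert u_\zeta \vert^2 - \vert u_{\overline\zeta} \vert^2$, it is $K$-quasiregular as soon as $(1+\varepsilon_k)/(1-\varepsilon_k) \le K$.
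\end{proof}

\end{document}
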